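# Interference Alignment with a Common Offset - A Short Proof of 1.2 Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract**

Cadambe, Jafar and Wang disproved the Høst-Madsen-Nosratinia conjecture by showing that the 3 user complex Gaussian interference channel with constant coefficients achieves 1.2 degrees of freedom whenever six phase conditions hold. Their proof draws beamforming vectors at random and establishes the linear independence of ten vectors at each receiver. We prove the same theorem, under the same conditions, without random vectors or any rank computation. The users time-share in pairs over six slots. Each transmitter subtracts its sixth symbol from the other five and drops the sixth slot, and each receiver undoes this with a single subtraction. The proof gives a closed-form rate at every SNR. The same step yields 4/3 degrees of freedom for the $X$ channel and for two interfering uplinks, and it also works over finite fields.

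# 1 Introduction

The degrees of freedom of a network measure how fast its sum-capacity grows with $\log(\mathrm{SNR})$. Høst-Madsen and Nosratinia [1] conjectured that a fully connected complex Gaussian interference channel with constant coefficients has one degree of freedom, however many users it has. Interference alignment achieves $K/2$ degrees of freedom for $K$ users when the coefficients vary [2], but that construction needs the variation. Two kinds of argument show that the conjecture fails for almost all constant channels.

1. **Linear schemes.** Cadambe, Jafar and Wang [3] introduced asymmetric complex signaling, in which precoding is linear over $\mathbb R$ but need not be linear over $\mathbb C$ (see also the survey [4, Sec. 4.3]). Their main result [3, Theorem 2] is that three users achieve $6/5$ degrees of freedom on every channel that satisfies six explicit phase conditions. The proof picks six random vectors in $\mathbb R^{10}$ and derives six more from alignment equations. It then rules out a linear relation among ten received vectors, using two general position arguments and an elimination. Krishnamurthy and Jafar [5] proved the counterpart over $\mathbb F_{p^2}$, by counting bad choices of vectors for $p>3$ and by computer search for $p=2,3$.

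2. **Arithmetic and fractal schemes.** Real interference alignment [6], its complex extension [7], and the information dimension method [8, 9] reach the larger value $K/2$ for almost all constant channels. They rest on Diophantine approximation or on dimension theory. Their almost-everywhere conclusions do not imply the theorem of [3], which applies to each individual channel meeting the phase conditions, including those with Gaussian integer coefficients.

This paper gives a shorter proof of [3, Theorem 2]. The whole proof is in Sections 2 and 3, and the only outside result it uses is the capacity of the scalar Gaussian channel. Sections 4 and 5 are supplements.

## 1.1 A New Idea - The Common Offset

Suppose the three users take turns being silent, each for two slots. In every slot the two active users send one real symbol each, and their receivers separate the two symbols by phase. This is ordinary time-sharing, with one degree of freedom.

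The active users are still free to rotate their symbols. They can make the signal at the silent user's receiver purely real in one of its two slots and purely imaginary in the other. If an unknown complex constant is now added to all six slots, every receiver can measure it. The imaginary part appears alone in the first of those slots, and the real part appears alone in the second. A common offset is therefore harmless, and the transmitters can choose it so that the sixth slot is empty. Six slots of data then fit into five channel uses.

Asymmetric signaling and the alignment pattern (twelve real streams, with two aligned pairs at each receiver) are due to [3]. Our scheme is a particular member of their family. Measuring a repeated term where no desired signal is present, and subtracting it elsewhere, is familiar from blind interference alignment [10]. What we add is the reduction of the $6/5$ theorem to time-sharing by means of an offset, which replaces the independence argument with an identity. We have not found this reduction in the literature.

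## 1.2 Channel Model

In channel use $n$, receiver $r$ observes

$$Y_r(n)=\sum_{t=1}^{K}H_{rt}X_t(n)+Z_r(n),\qquad H_{rt}=h_{rt}e^{j\phi_{rt}},\quad j=\sqrt{-1}. \tag{1}$$

The coefficients are constant and known to all nodes. The direct gains $h_{rr}$ are positive, as is implicit in [3]. A cross gain may be zero, in which case its phase can be assigned arbitrarily. The noise terms are i.i.d. circularly symmetric complex Gaussian with unit variance, and each transmitter has average power at most SNR. Transmitter $r$ has an independent message for receiver $r$. With $C_\Sigma$ the sum-capacity, the number of degrees of freedom is

$$d=\liminf_{\mathrm{SNR}\to\infty}\frac{C_\Sigma(\mathrm{SNR})}{\log \mathrm{SNR}}.$$

Let $K=3$. For distinct $r,k\in\{1,2,3\}$, with $t$ the remaining index, define

$$\theta_{rk}=\phi_{rr}-\phi_{kr}+\phi_{kt}-\phi_{rt}. \tag{2}$$

The six conditions (51)–(56) of [3] say, in order, that $\theta_{12},\theta_{13},\theta_{23},\theta_{21},\theta_{31},\theta_{32}$ are not integer multiples of $\pi$.

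# 2 Phase Alignment

We first describe the time-sharing scheme over six slots. Transmitter $t$ has four real symbols, namely $a_{tk}$ and $b_{tk}$ for the two indices $k\ne t$. It sets $U_t(t)=U_t(t+3)=0$ and

$$U_t(k)=e^{-j\phi_{kt}}a_{tk},\qquad U_t(k+3)=j\,e^{-j\phi_{kt}}b_{tk}\qquad(k\neq t). \tag{3}$$

Let $S_r(n)=\sum_t H_{rt}U_t(n)$ be the noiseless signal that receiver $r$ would see in slot $n$.

In slots $r$ and $r+3$, user $r$ is silent, and the rotations in (3) cancel the phases of the links into receiver $r$. Hence

$$S_r(r)\in\mathbb R,\qquad S_r(r+3)\in j\mathbb R. \tag{4}$$

In slots $k$ and $k+3$ with $k\ne r$, the active users are $r$ and the remaining user $t$. By (2) and (3),

$$e^{j(\phi_{kt}-\phi_{rt})}S_r(k)=h_{rr}e^{j\theta_{rk}}a_{rk}+h_{rt}a_{tk}.$$

The interference term is real, so taking imaginary parts removes it:

$$\operatorname{Im}\big[e^{j(\phi_{kt}-\phi_{rt})}S_r(k)\big]=h_{rr}\sin(\theta_{rk})\,a_{rk}. \tag{5}$$

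The same equation holds with $-jS_r(k+3)$ in place of $S_r(k)$ and $b_{rk}$ in place of $a_{rk}$.

# 3 Achievability of 1.2 Degrees of Freedom

We now use the channel only five times. Transmitter $t$ sends

$$X_t(n)=U_t(n)-U_t(6),\qquad n=1,\dots,5. \tag{6}$$

Put $Y_r(6)=Z_r(6)=0$. Since the channel is constant,

$$Y_r(n)=S_r(n)-S_r(6)+Z_r(n),\qquad n=1,\dots,6.$$

By (4), $\operatorname{Re}Y_r(r+3)$ and $\operatorname{Im}Y_r(r)$ are the real and imaginary parts of the offset $-S_r(6)$, plus noise. Receiver $r$ subtracts them and obtains, for every $n=1,\dots,6$,

$$Y_r(n)-\operatorname{Re}Y_r(r+3)-j\operatorname{Im}Y_r(r)=S_r(n)+N_r(n), \tag{7}$$

where $N_r(n)=Z_r(n)-\operatorname{Re}Z_r(r+3)-j\operatorname{Im}Z_r(r)$. It has thus recovered all six slots of Section 2, and it applies (5).

It remains to account for noise and power. For $n\notin\{r,r+3\}$, the real and imaginary parts of $N_r(n)$ are independent zero-mean Gaussians of variance at most 1. The same variance bound therefore holds for the imaginary part of any rotation of $N_r(n)$. So each of $a_{rk}$ and $b_{rk}$ passes through an interference-free real Gaussian channel with gain $h_{rr}\sin\theta_{rk}$ and noise variance at most 1.

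Repeat the scheme over successive blocks of five channel uses. Encode each of the twelve streams with its own Gaussian channel code of power $\mathrm{SNR}/4$. Since $|u-v|^2\le 2|u|^2+2|v|^2$, the inputs (6) meet the power constraint. By Shannon's theorem [11], each stream supports every rate below $\frac12\log(1+\frac14h_{rr}^2\sin^2(\theta_{rk})\,\mathrm{SNR})$ per block. By the union bound, all twelve are decoded reliably together. Adding the rates and dividing by five proves the following.

**Theorem 1** *For the 3 user channel of Section 1.2 and every SNR,*

$$C_\Sigma(\mathrm{SNR})\ \ge\ \frac15\sum_{r=1}^3\sum_{k\ne r}\log\Big(1+\tfrac14\,h_{rr}^2\sin^2(\theta_{rk})\,\mathrm{SNR}\Big). \tag{8}$$

*In particular, if none of the six angles $\theta_{rk}$ is an integer multiple of $\pi$, then $d\ge 6/5$.*

The last sentence is Theorem 2 of [3].

**Corollary 1** *For every $K\ge3$, almost every constant complex $K$ user interference channel has at least 1.2 degrees of freedom.*

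*Proof:* Silence all users except the first three. Once the cross coefficients are fixed, the hypotheses of Theorem 1 fail only if some $H_{rr}$ lies on one of two lines through the origin of $\mathbb C$. By Fubini's theorem, the exceptional set has measure zero. ■

*Remark:* The bound (8) does not depend on the magnitudes of the cross gains, and it shows how the rate degrades as a phase condition comes close to failing. In the language of [3], the six random vectors have been replaced, up to phase factors, by the five unit vectors of $\mathbb C^5$ and the vector $(1,1,1,1,1)$.

# 4 Upper Bound

No linear scheme with a shorter block could replace ours. This follows from the converse [3, Theorem 4], whose argument we reproduce in condensed form.

A linear scheme over $m$ channel uses consists of real subspaces $V_1,V_2,V_3\subseteq\mathbb C^m$ such that each $H_{rr}V_r$ meets the interference space $I_r=\sum_{t\ne r}H_{rt}V_t$ only in $0$. With $d_r=\dim_{\mathbb R}V_r$ and $D=d_1+d_2+d_3$, it achieves $D/(2m)$ degrees of freedom.

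**Theorem 2** ([3]) *Suppose that all nine coefficients are nonzero and that*

$$\rho=\frac{H_{13}H_{32}H_{21}}{H_{12}H_{23}H_{31}}\notin\mathbb R.$$

*Then every linear scheme has $D/(2m)\le 6/5$, and equality requires $m$ to be a multiple of 5.*

*Proof:* Let $\{r,k,t\}=\{1,2,3\}$, and let $A_{rk}=\{v\in V_r: H_{kr}v\in H_{kt}V_t\}$ be the part of $V_r$ that aligns at receiver $k$. Counting real dimensions at that receiver gives $D-\dim A_{rk}\le 2m$.

If $v\in A_{rk}\cap A_{rt}$, then $I_r$ contains both $(H_{rt}H_{kr}/H_{kt})v$ and $(H_{rk}H_{tr}/H_{tk})v$. The ratio of these two scalars is $\rho^{\pm1}$, so they span $\mathbb C$ over $\mathbb R$. Hence $H_{rr}v\in I_r$, which forces $v=0$.

Therefore $d_r\ge\dim A_{rk}+\dim A_{rt}\ge2(D-2m)$. Summing over $r$ gives $5D\le12m$, and equality is possible only if $5\mid m$. ■

# 5 The Common Offset - Applications

## 5.1 The $X$ Channel and Interfering Uplinks

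Consider two receivers, with all channel coefficients nonzero. Receiver $r$ wants one independent message from each member of a pair $T_r$ of transmitters. The $X$ channel has $T_1=T_2=\{1,2\}$. Two interfering uplinks have $T_1=\{1,2\}$ and $T_2=\{3,4\}$. The next statement contains the achievability parts of [3, Theorems 5 and 6].

**Theorem 3** *Suppose that for $r=1,2$, with $k=3-r$ and $T_r=\{t,t'\}$,*

$$\sin(\phi_{rt}-\phi_{kt}+\phi_{kt'}-\phi_{rt'})\ne0 .$$

*Then $4/3$ degrees of freedom are achievable.*

*Proof:* Use four slots. For each $r$, with $k=3-r$, every $t\in T_r$ places two real symbols for receiver $r$ in slots $k$ and $k+2$:

$$U_t(k)=e^{-j\phi_{kt}}a_{tr},\qquad U_t(k+2)=j\,e^{-j\phi_{kt}}b_{tr}.$$

All other entries are zero. Then $S_k(k)$ is real and $S_k(k+2)$ is imaginary for $k=1,2$.

Send $U_t(n)-U_t(4)$ for $n=1,2,3$, and put $Y_r(4)=Z_r(4)=0$. Equation (7), with $r+2$ in place of $r+3$, recovers all four slots at each receiver. In slots $k$ and $k+2$, receiver $r$ sees two real symbols whose phases, by hypothesis, do not differ by a multiple of $\pi$. It isolates each of them as in (5). Coding as in Section 3 carries eight real streams over three complex channel uses, which gives $4/3$ degrees of freedom. ■

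## 5.2 Finite Field Channels

Consider the noiseless 3 user channel $Y_r=\sum_tH_{rt}X_t$ over $\mathbb F_{p^2}$, with nonzero coefficients, as studied in [5].

**Theorem 4** *For every prime $p$, if the six ratios $\gamma_{rk}=H_{rr}H_{kt}/(H_{kr}H_{rt})$, where $\{r,k,t\}=\{1,2,3\}$, lie outside $\mathbb F_p$, then a sum-rate of $6/5$ symbols of $\mathbb F_{p^2}$ per channel use is achievable.*

*Proof:* Fix $\omega\in\mathbb F_{p^2}\setminus\mathbb F_p$, and let Re and Im denote coordinates in the basis $(1,\omega)$. In (3), take the symbols from $\mathbb F_p$, and replace $e^{-j\phi_{kt}}$ by $H_{kt}^{-1}$. Replace $\mathbb R$ by $\mathbb F_p$ and $j$ by $\omega$ throughout. Then (4) and (7) hold, with no noise. Moreover,

$$(H_{kt}/H_{rt})\,S_r(k)=\gamma_{rk}a_{rk}+a_{tk}.$$

Since $\operatorname{Im}\gamma_{rk}\neq0$, the imaginary part determines $a_{rk}$. Likewise $\omega^{-1}S_r(k+3)$ determines $b_{rk}$. Twelve symbols of $\mathbb F_p$ are thus delivered in five channel uses. ■

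The cases $p=2,3$ need no separate treatment.

# 6 Conclusion

The 1.2 degrees of freedom of Cadambe, Jafar and Wang can be obtained from pairwise time-sharing with one slot removed. Phase alignment leaves each receiver an empty real part in one slot and an empty imaginary part in another. Together these reveal one complex offset, and that offset is used to cancel a slot. Starting from six slots gives $6/5$ on the interference channel, and starting from four gives $4/3$ on the $X$ channel.
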